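\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amsthm,amssymb}
\newcommand{\DK}{\mathbb D_{(k)}}
\newcommand{\K}{\mathcal K}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\U}{\mathcal U}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\vt}{\vartheta}
\numberwithin{equation}{section}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{General Fractional Heat Equation: Exact Uniqueness Classes and Classical Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
Running head:\quad ``General Fractional Heat Equation''

\begin{abstract}
We study the Cauchy problem for the equation $\DK w=\Delta w$, where $\DK$ is Kochubei's general fractional derivative with a kernel $k$. For an arbitrary real locally integrable kernel and an arbitrary positive nondecreasing function $h$, we give a necessary and sufficient condition for uniqueness in the class $|w|\le Ce^{|x|h(|x|)}$. For Kochubei's kernels it is an integral test analogous to T\"acklind's. For nonincreasing unbounded kernels, we prove that the subordination formula gives a classical solution, find the growth of initial data corresponding to a given lifespan, and show that nonnegative solutions are unique without any growth restriction.
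\end{abstract}

\section{INTRODUCTION}

The general fractional calculus of Kochubei \cite{K} deals with the operator
\begin{equation}
(\DK u)(t)=\frac{d}{dt}\int\limits_0^tk(t-\tau )[u(\tau )-u(0)]\,d\tau .
\end{equation}
The kernel $k(t)=t^{-\alpha}/\Gamma (1-\alpha )$, $0<\alpha <1$, gives the Caputo-Dzhrbashyan derivative, and mixtures of these kernels give distributed order derivatives. Let $\K$ be the Laplace transform of $k$, and put $\Phi (p)=p\K (p)$. The standing hypothesis of \cite{K} is
\begin{description}
\item[(*)] $\K$ is a Stieltjes function, $\K (0+)=\Phi (\infty )=\infty$, and $\K (\infty )=\Phi (0+)=0$.
\end{description}
It is proved there that $(*)$ makes the solution of the relaxation equation completely monotone. A converse, under some regularity conditions, is due to Meerschaert and Toaldo \cite{MT}. Our subject is the other main result of \cite{K}, the well-posedness of the problem
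\begin{equation}\label{CP}
(\DK w)(t,x)=\Delta w(t,x),\quad t>0,\ x\in \Rn ;\qquad w(0,x)=w_0(x).
\end{equation}
Theorems 3 and 4 of \cite{K} give, for bounded globally H\"older continuous $w_0$, a function whose Laplace transform satisfies the transformed equation, and its uniqueness among polynomially bounded functions. It is suggested there that classical solvability requires more than $(*)$.

For the ordinary heat equation the answers are definitive. Refining Tikhonov's theorem \cite{Ti}, T\"acklind \cite{Ta} proved that the condition
\begin{equation}\label{gr}
|w(t,x)|\le Ce^{|x|h(|x|)},\quad 0\le t\le T,\ x\in \Rn ,
\end{equation}
with $h$ positive and nondecreasing, ensures uniqueness if and only if $\int^\infty dr/h(r)=\infty$. By Widder's theorem \cite{W}, nonnegative solutions are always unique. For the Caputo-Dzhrbashyan derivative, theorems of Tikhonov's type, with the order of growth $2/(2-\alpha )$, were obtained by Kochubei \cite{K90} (see also \cite{EK}) and Pskhu \cite{P1}; for multi-term and distributed order equations see \cite{P2,K08}. For general kernels, Chen \cite{C} proved strong well-posedness in a Banach space for data in the domain of the spatial operator, and Sin \cite{S} developed an $L_2$-theory under $(*)$. The pointwise validity of the equation for the fundamental solution is studied in \cite{APT}. We know of no earlier necessary and sufficient condition on $h$, even for the Caputo-Dzhrbashyan derivative.

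Here we find such a condition for all kernels, with no assumption of positivity, monotonicity or regular variation (Theorem 1). Under $(*)$ it becomes an integral test (Theorem 2). If moreover $\Phi (\Lambda p)\ge 2\Phi (p)$ for some $\Lambda >1$ and all large $p$, then (\ref{gr}) is a uniqueness class precisely when
\begin{equation}\label{test}
\int\limits_1^\infty \frac{h(r)}{\Phi^{-1}(h(r)^2)}\,dr=\infty ,
\end{equation}
where $\Phi^{-1}$ is the inverse function. Formally, $\Phi (p)=p$ gives T\"acklind's test. For slowly growing $\Phi$, uniqueness can be lost when $h$ is merely multiplied by a constant.

We also show that classical solvability needs less than $(*)$: it is enough that $k$ be nonincreasing and unbounded. The initial function may be locally H\"older continuous and grow at the critical rate for the given time interval (Theorem 3). For the same kernels we prove an analog of Widder's theorem (Theorem 4).

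Section 2 contains the function theory that we use. The general uniqueness criterion is proved in Section 3 and made explicit in Section 4. Classical and nonnegative solutions are treated in Section 5.

\section{Bounded Analytic Functions and Thin Sets}

We write $p=a+iy$. The letters $C,c$ stand for positive constants, and $f\asymp g$ means $cg\le f\le Cg$. We begin with two classical facts. The first is Lemma 1.1 in Chapter 4 of \cite{Pa}, applied to a primitive of $f$. For the second see \cite{Ga}, Chapters I and II.

\begin{prop}
If the Laplace transform of $f$ converges absolutely for large $p$ and is $O(e^{-\varepsilon p})$ as $p\to +\infty$, then $f=0$ almost everywhere on $(0,\varepsilon )$.
\end{prop}

\begin{prop}
Let $G\not\equiv 0$ be analytic for $\R p>0$, with $|G|\le 1$ and with zeros $z_j$. There are a unique number $d=d(G)\ge 0$ and a unique measure $\mu \ge 0$ on the imaginary axis such that
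\begin{equation}\label{fac}
-\log |G(p)|=d\R p+\int \frac{\R p}{|p-z|^2}\,\mu (dz)+\sum_j\log \left| \frac{p+\bar z_j}{p-z_j}\right| .
\end{equation}
The measure $m=\mu +\sum_j(\R z_j)\delta_{z_j}$ satisfies
\begin{equation}\label{m}
\int \frac{m(dz)}{1+|z|^2}<\infty .
\end{equation}
\end{prop}

In particular, $|G(p)|\le e^{-d(G)\R p}$ and $d(G_1G_2)=d(G_1)+d(G_2)$.

Call a function $b:\mathbb R\to [2,\infty )$ {\it admissible} if
$$
|b(y)-b(y')|\le |y-y'|,\qquad \int\limits_{-\infty}^\infty \frac{b(y)}{1+y^2}\,dy<\infty ,
$$
and put $\Omega_b=\{ a+iy:\ a\ge b(y)\}$. A set is called {\it thin} if it is disjoint from $\Omega_b$ for some admissible $b$. This property survives horizontal translations and the addition of a set on which $\R p$ is bounded. A real half-line $[a_0,\infty )$ is not thin. The next two lemmas are variants of Beurling's minimum principle \cite{Be}; we prove them in the form we need.

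\begin{lem}
Let $m$ be a measure on $\{ \R z\ge 0\}$ satisfying (\ref{m}), and let $c_0>0$. The set of points $a+iy$, $a\ge 1$, for which
\begin{equation}\label{big}
\int \frac{m(dz)}{a^2+|z-iy|^2}\ge c_0
\end{equation}
is thin.
\end{lem}

{\it Proof}. On the set where $a^2+|z-iy|^2\ge (|p|/40)^2$, the integrand is at most $C\min \{ |p|^{-2},(1+|z|^2)^{-1}\}$. By dominated convergence, the contribution of this set tends to 0 as $|p|\to \infty$. Discarding a bounded set of points $p$, we may assume that the remaining contribution is at least $c_0/2$. Then $a<|p|/40$, so that $|p|\le 2|y|$.

Let $Q(y,\rho )=\{ z:|z-iy|<\rho \}$. A dyadic decomposition gives
$$
\frac{c_0}2\le 4\sum_{l\ge 0,\ 2^la\le |y|/10}(2^la)^{-2}m(Q(y,2^la)).
$$
Put $m'=(1+|z|^2)^{-1}m$, a finite measure. To each of our points we can thus assign an index $l\ge 0$ such that
$$
\rho =2^la\le |y|/10,\qquad m'(Q(y,\rho ))\ge c2^{-l/2}\rho^2/y^2 .
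$$

Let $b_{l,N}(\eta )$ be the supremum of the functions $(a-|\eta -y|)_+$ over the points with index $l$ and $|y|\le N$ (zero if there are none). By the Vitali covering lemma, we can select disjoint discs $Q(y_j,\rho_j)$ among the discs of these points, in such a way that each disc of the family lies in some $Q(y_j,5\rho_j)$. Then $b_{l,N}\le \sum_j5\cdot 2^{-l}\rho_j\mathbf 1_{\{ |\eta -y_j|\le 5\rho_j\} }$. Since $5\rho_j\le |y_j|/2$,
$$
\int \frac{b_{l,N}(\eta )}{1+\eta^2}\,d\eta \le C2^{-l}\sum_j\frac{\rho_j^2}{y_j^2}\le C2^{-l/2}.
$$
Letting $N\to \infty$ and summing over $l$, we see that $b=\sup_{l,N}b_{l,N}$ is integrable with the weight $(1+\eta^2)^{-1}$. As a supremum of 1-Lipschitz functions, it is then finite and 1-Lipschitz. The function $b+2$ is admissible, and $\Omega_{b+2}$ contains none of our points. $\qquad \blacksquare$

\begin{lem}
Let $G$ be as in Proposition 2, and let $\delta >2d(G)$. Consider the points $p=a+iy$, $a\ge 1$, for which the disc $|q-p|\le a/2$ contains a curve of diameter at least $a/16$ on which $|G|\le e^{-\delta a}$. These points form a thin set.
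\end{lem}

{\it Proof}. The orthogonal projection of such a curve onto a suitable line covers a segment of length $a/16$. Lift the normalized length of this segment by sending each point to its first preimage on the curve. We obtain a probability measure $\omega$ on the curve, for which every disc of radius $\rho$ has measure at most $32\rho /a$.

If $|z-p|\ge 3a/4$, in particular if $\R z=0$, then $|q-z|^2\ge |z-p|^2/9\ge c(a^2+|z-iy|^2)$ on the curve. Since $\log |(q+\bar z)/(q-z)|\le 2\R q\R z/|q-z|^2$, for such $z$ we have
\begin{equation}\label{green}
\int \log \left| \frac{q+\bar z}{q-z}\right| \omega (dq)\le \frac{Ca\R z}{a^2+|z-iy|^2}.
\end{equation}
If $|z-p|<3a/4$, the left-hand side is at most $\int \log (4a/|q-z|)\,\omega (dq)\le 128$, while $\R z\ge a/4$ and $|z-iy|\le 2a$. So (\ref{green}) holds in this case too. Integrating (\ref{fac}) against $\omega$, we get
$$
(\delta -2d)a\le Ca\int \frac{m(dz)}{a^2+|z-iy|^2},
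$$
and Lemma 1 applies. $\qquad \blacksquare$

\section{Uniqueness Classes}

In this section we assume only the following.
\begin{description}
\item[(K$_0$)] The kernel $k$ is real, $\int_0^\infty e^{-pt}|k(t)|\,dt<\infty$ for $p>0$, and $k$ is not almost everywhere constant on any interval $(0,\varepsilon )$.
\end{description}
Since we work on a finite interval $[0,T]$, any locally integrable kernel may be cut off for $t>T$ to meet the integrability requirement. Kernels constant near the origin are dealt with in a remark below.

A {\it solution} of (\ref{CP}) on $[0,T]$ is a continuous function $w$ on $[0,T]\times \Rn$ such that $w(0,x)=w_0(x)$ and, for every $t$,
\begin{equation}\label{weak}
k*(w-w_0)=\Delta v,\qquad v(t,x)=\int\limits_0^tw(\tau ,x)\,d\tau ,
\end{equation}
in the sense of distributions on $\Rn$. Here $*$ is the convolution in $t$. A solution is {\it classical} if, for $t>0$, its spatial derivatives up to the second order are continuous, $k*(w-w_0)$ is continuously differentiable in $t$, and (\ref{CP}) holds pointwise.

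Let $h:[0,\infty )\to (0,\infty )$ be nondecreasing. We denote by $\U_h$ the class of functions satisfying (\ref{gr}) with some $C$. It is a {\it uniqueness class} if it contains no nonzero solution with $w_0=0$. Set
$$
\vt (p)=\R \sqrt{\Phi (p)},\qquad L(a)=\inf_{r>0}\left( h(r)+\frac ar\right) ,
$$
where the square root has a nonnegative real part. The function $\zeta \mapsto \R \sqrt \zeta$ is continuous and subharmonic on $\mathbb C$, so $\vt$ is continuous and subharmonic. The function $L$ is concave and nondecreasing. For $\lambda >0$, let
$$
A_\lambda =\{ p:\ \R p>1,\ \vt (p)>L(\lambda \R p)\} .
$$

\begin{teo}
Assume (K$_0$), and let $T,\lambda >0$. Then $\U_h$ is a uniqueness class on $[0,T]$ if and only if $A_\lambda$ is not thin. If $A_\lambda$ is thin, then $\U_h$ contains a nonzero infinitely differentiable classical solution with $w_0=0$.
\end{teo}

Consequently the answer does not depend on $T$ or $n$, and the thinness of $A_\lambda$ does not depend on $\lambda$. The proof uses the Laplace transform over a finite interval, as in Lyubich's uniqueness theory \cite{Ly}. Integration over boundaries of regions like $\Omega_b$ is familiar from the ultradistributional Cauchy problem \cite{Ch}.

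\begin{lem}
Let $w$ be a solution on $[0,T]$, and $V(p,x)=\int_0^Te^{-pt}v(t,x)\,dt$. For $\R p\ge 1$,
\begin{equation}\label{ell}
\Delta V-\Phi (p)V=-p^{-1}\K (p)w_0+R,
\end{equation}
where $R$ is continuous in $x$, and $|R(p,x)|\le C|p|e^{-T\R p}\max_t|w(t,x)|$.
\end{lem}

{\it Proof}. Extend $v$ by zero for $t>T$. Since $k*w=\partial_t(k*v)$ on $[0,T]$, the equation (\ref{weak}) and an integration by parts give (\ref{ell}) with
$$
R=e^{-pT}(k*v)(T)-p\int\limits_T^\infty e^{-pt}(k*v)(t)\,dt+w_0\int\limits_T^\infty e^{-pt}(k*1)(t)\,dt.
$$
It remains to note that $|e^{-pt}|\le e^{-T\R p}e^{T-t}$ for $t\ge T$. $\qquad \blacksquare$

\medskip
Below we use the bound $|\Phi (q)|+|\Phi '(q)|\le C|q|$, $\R q\ge 1$, which follows from (K$_0$).

\begin{lem}
Let $w\in \U_h$ be a solution with $w_0=0$. Fix $x_0\in \Rn$ and put $\kappa =\min (\lambda ,3T/4)$. If $p=a+iy\in A_\lambda$, $a\ge 2$, $|q-p|\le a/4$, $0<\eta \le 1$, and $\vt (q)\ge \vt (p)+\eta$, then
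$$
|V(q,x_0)|\le \eta^{-n-1}\exp \left( C|q|^{1/2}-\kappa a\right) ,
$$
with $C$ independent of $p,q,\eta$.
\end{lem}

{\it Proof}. Write $\vt =\vt (p)$, so that $h(0)\le \vt \le C|q|^{1/2}$. By the definition of $A_\lambda$, there is $\rho >0$ with
\begin{equation}\label{rho}
\rho h(\rho )\le \rho \vt -\lambda a.
\end{equation}
If $\rho \le |x_0|+2$, then $\lambda a\le C|q|^{1/2}$, and the assertion follows from the boundedness of $V(\cdot ,x_0)$. Let $\rho >|x_0|+2$.

Put $z=\sqrt{\Phi (q)}$. The operator $z^2-\Delta$ has the fundamental solution
$$
\mathcal E(x)=(2\pi )^{-n/2}(z/|x|)^{n/2-1}K_{n/2-1}(z|x|).
$$
The McDonald functions of orders $n/2-1$ and $n/2$ are bounded in modulus by $Ce^{-\R \zeta}(1+|\zeta |^{-n/2})$ for $\R \zeta >0$. Since $|z|\ge h(0)$, this gives
$$
|\mathcal E(x)|+|\nabla \mathcal E(x)|\le C|z|^{n/2}\left( |x|^{1-n}+|x|\right) e^{-(\vt +\eta )|x|},
$$
whence
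\begin{equation}\label{int}
\int\limits_{\Rn}(|\mathcal E|+|\nabla \mathcal E|)(x_0-x)\,e^{\vt |x|}\,dx\le \eta^{-n-1}e^{C|q|^{1/2}}.
\end{equation}

Take a smooth function $\chi$, equal to 1 for $|x|\le \rho -1$ and to 0 for $|x|\ge \rho$, whose derivatives up to the second order are bounded uniformly in $\rho$. By (\ref{ell}) at the point $q$,
\begin{equation}\label{cut}
(z^2-\Delta )(\chi V)=-\chi R+V\Delta \chi -2\operatorname{div}(V\nabla \chi ).
\end{equation}
For $|x|\le \rho$ we have $h(|x|)\le h(\rho )\le \vt$, so $|\chi R|\le C|q|e^{-3Ta/4}e^{\vt |x|}$. For $\rho -1\le |x|\le \rho$, (\ref{rho}) gives $|V|\le Ce^{\rho h(\rho )}\le Ce^{\vt -\lambda a}e^{\vt |x|}$. Now convolve (\ref{cut}) with $\mathcal E$, evaluate at $x_0$, and use (\ref{int}). $\qquad \blacksquare$

\medskip
{\it Proof of Theorem 1}. (i) Suppose that $\U_h$ contains a solution $w\not\equiv 0$ with $w_0=0$. We prove that $A_\lambda$ is thin. Shifting time and decreasing $T$, we may assume that $w$ vanishes identically on no layer $[0,\varepsilon ]\times \Rn$. Put $\delta =\kappa /(n+2)$, and choose $x_0$ so that $v(\cdot ,x_0)\not\equiv 0$ on $[0,\delta /4]$.

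We claim that, for each $p\in A_\lambda$ with $a\ge 2$, the disc $|q-p|\le a/4$ contains a curve of diameter at least $a/16$ on which
\begin{equation}\label{small}
|V(q,x_0)\Phi '(q)|\le \exp \left( C|q|^{1/2}-\delta a\right) .
\end{equation}
Let $\eta =e^{-\delta a}$. Suppose first that $\vt (q_1)>\vt (p)+\eta$ for some $q_1$ with $|q_1-p|\le a/8$. By the maximum principle, the component of the open set $\{ q:|q-p|<a/4,\ \vt (q)>\vt (p)+\eta \}$ containing $q_1$ comes arbitrarily close to the circle $|q-p|=a/4$. It therefore contains a curve of diameter at least $a/16$, and Lemma 4 gives (\ref{small}) there.

Otherwise $\Phi$ maps the disc $|q-p|\le a/8$ into the set $\{ \zeta :\R \sqrt \zeta \le \vt (p)+\eta \}$, a convex region bounded by a parabola. The point $\zeta_0=(\sqrt{\Phi (p)}+\eta )^2$ lies on this parabola, and $|\zeta_0-\Phi (p)|\le C\eta |p|^{1/2}$. Using the tangent at $\zeta_0$, we find a real $\varphi$ such that $f=e^{i\varphi}(\zeta_0-\Phi )$ has a nonnegative real part in the disc. By the Herglotz formula,
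$$
|\Phi '(q)|\le Ca^{-1}\R f(p)\le C\eta |p|^{1/2},\qquad |q-p|\le a/16.
$$
Since $V(\cdot ,x_0)$ is bounded, (\ref{small}) holds on this smaller disc. The claim is proved.

For a sufficiently large $N$, the functions
$$
G_1(q)=V(q,x_0)e^{-N\sqrt q},\qquad G_2(q)=\Phi '(q)e^{-N\sqrt q}
$$
are bounded by 1 for $\R q>1$, and $|G_1G_2|\le e^{-\delta a}$ on the above curves. By Proposition 1 and the choice of $x_0$, we have $G_1\not\equiv 0$ and $d(G_1(1+\cdot ))\le \delta /4$. If $G_2$ decayed exponentially on the real axis, we would have $\K (q)-c_1/q=O(e^{-\varepsilon q})$ for some real $c_1$ and $\varepsilon >0$. Then $k=c_1$ almost everywhere on $(0,\varepsilon )$, contrary to (K$_0$). Hence $G_2\not\equiv 0$ and $d(G_2(1+\cdot ))=0$.

Now apply Lemma 2 to the function $(G_1G_2)(1+\cdot )$ and the points $p-1$, noting that $a/4\le (a-1)/2$. It follows that $A_\lambda$ is thin.

\medskip
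(ii) Suppose that $A_\lambda \cap \Omega_b=\varnothing$ for an admissible $b$. The function $\cosh (x_1\sqrt{\Phi (p)})$ is analytic for $\R p>0$, since $\cosh$ is even. By the definition of $L$,
\begin{equation}\label{cosh}
\left| \cosh \left( x_1\sqrt{\Phi (p)}\right) \right| \le e^{|x|\vt (p)}\le e^{|x|h(|x|)+\lambda \R p},\qquad p\in \Omega_b.
\end{equation}
Its derivatives in $x_1$ obey the same bound up to powers of $C|p|^{1/2}$.

Choose a continuous $b_1>0$ with $\int b_1(y)(1+y^2)^{-1}dy<\infty$ and $b_1(y)/b(y)\to \infty$ as $|y|\to \infty$. Let $F_0$ be an analytic function on the right half-plane for which $-\log |F_0|$ is the Poisson integral of $b_1$, and put $F(p)=F_0(p)e^{-\sqrt p}$. Then $|F(p)|\le \exp (-|p|^{1/2}/2)$. The Poisson integral at $a+iy$ is at least $c\min \{ b_1(\eta ):|\eta -y|\le a/2\}$. If $a\le b(y)$, then on this interval $b(\eta )\ge b(y)/2$ and $|\eta |\ge (|y|-b(0))/2$. Therefore, for every $N$,
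\begin{equation}\label{F}
|F(p)|\le C_N\exp \left( -Na-|p|^{1/2}/2\right) ,\qquad 1\le a\le b(y).
\end{equation}

Set
$$
w(t,x)=\frac1{2\pi i}\int\limits_{\partial \Omega_b}e^{p(t-\lambda )}F(p)\cosh \left( x_1\sqrt{\Phi (p)}\right) dp,\qquad t\in \mathbb R.
$$
By (\ref{cosh}) and (\ref{F}), $w$ is infinitely differentiable and satisfies (\ref{gr}) for every $T$. For $t\le 0$ and fixed $x$, the integrand is $O(\exp (-|p|^{1/2}/2))$ throughout $\Omega_b$, so $w(t,x)=0$ by Cauchy's theorem. Hence $(k*w)(t,x)=\int_0^\infty k(\tau )w(t-\tau ,x)\,d\tau$. By Fubini's theorem, $\DK$ acts on the integrand as multiplication by $\Phi (p)$, and so does $\Delta$. Thus $\DK w=\Delta w$.

For $x=0$, (\ref{F}) allows us to move the contour to the line $\R p=1$. So $w(t+\lambda ,0)$ is the inverse Laplace transform of $F$, and $w\not\equiv 0$. Let $t_0\ge 0$ be the largest number such that $w=0$ for $t\le t_0$. The real or the imaginary part of $w(t+t_0,x)$ is the required solution. $\qquad \blacksquare$

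\medskip
{\it Remark}. If $k=c_1$ on $(0,\varepsilon )$ and $w_0=0$, the equation reads $\Delta w=c_1w$ for $t<\varepsilon$. In this case $\U_h$ is a uniqueness class if and only if the equation $\Delta u=c_1u$ has no nonzero solution with $|u(x)|\le Ce^{|x|h(|x|)}$. One implication follows from the time shift used in (i). For the other, take $w=\phi (t)u(x)$ with $\phi$ supported near $T$.

\section{Integral Tests}

In this section we assume $(*)$, which implies that $k$ is completely monotone, $k(0+)=\infty$ and $k(\infty )=0$ (see \cite{K}). Then $\Phi$ and $\Psi =\sqrt \Phi$ are complete Bernstein functions \cite{SSV}. Since $\Psi (0+)=0$ and $\Psi (p)=o(p)$ at infinity,
\begin{equation}\label{psi}
\Psi (p)=\int\limits_0^\infty \frac p{p+t}\,\sigma (dt)
\end{equation}
with a nonzero measure $\sigma$ on $(0,\infty )$. Put
$$
Y(a)=\inf \{ y\ge 0:\ \R \Psi (a+iy)>L(a)\} .
$$

\begin{teo}
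Under the assumption $(*)$, $\U_h$ is a uniqueness class if and only if
\begin{equation}\label{Y}
\int\limits_1^\infty \frac{da}{a+Y(a)}=\infty .
\end{equation}
\end{teo}

{\it Proof}. We have $\R \frac p{p+t}=1-\frac{t(a+t)}{(a+t)^2+y^2}$, so $\vt (a+iy)$ increases with $|y|$. Thus the vertical sections of $A_1$ are, up to null sets, $\{ |y|>Y(a)\}$, and the integral in (\ref{Y}) is comparable with $I=\iint_{A_1}|p|^{-2}\,da\,dy$. If $A_1$ is thin, then $I\le \int b(y)(1+y^2)^{-1}dy<\infty$. By Theorem 1, it remains to show that $A_2$ is thin when $I<\infty$.

The derivative $\Psi '(p)=\int t(p+t)^{-2}\sigma (dt)$ is positive for $y=0$ and nonreal for $y\ne 0$. Hence $\sqrt{\Psi '}$ maps the right half-plane into itself, and $|\Psi ''/\Psi '|\le 2/\R p$ by the Schwarz-Pick lemma. It follows that $|\Psi '(q)/\Psi '(p)-1|\le 1/2$ for $|q-p|\le a/20$. In this disc,
$$
\vt (q)-\vt (p)\ge \R [\Psi '(p)(q-p)]-\tfrac12|\Psi '(p)(q-p)|,
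$$
and the right-hand side is nonnegative on a sector of opening $2\pi /3$. If $p\in A_2$ and $a\ge 2$, then $\vt (q)>L(2a)\ge L(\R q)$ on this sector, so the sector lies in $A_1$. Therefore (\ref{big}) holds at $p$, with an absolute constant $c_0$, for the area measure $m$ on $A_1$. By Lemma 1, $A_2$ is thin. $\qquad \blacksquare$

\begin{cor}
Assume $(*)$.
\begin{description}
\item[(i)] If $\Psi (|p|/M)\le \vt (p)\le \Psi (M|p|)$ for some $M>1$ and all large $|p|$, $\R p>0$, then $\U_h$ is a uniqueness class if and only if $\int_1^\infty da/\Psi^{-1}(L(a))=\infty$.
\item[(ii)] If $\Phi (\Lambda p)\ge 2\Phi (p)$ for some $\Lambda >1$ and all large $p$, then $\U_h$ is a uniqueness class if and only if (\ref{test}) holds.
\end{description}
\end{cor}

{\it Proof}. (i) Let $g=\Psi^{-1}\circ L$. For large $a$ we have $Y(a)\le Mg(a)$ and $g(a)\le M(a+Y(a))$, so that $a+Y(a)\asymp a+g(a)$. If $\int^\infty da/(a+g(a))<\infty$, then $a/(a+g(a))\to 0$ by monotonicity, and hence $\int^\infty da/g(a)<\infty$. The converse is obvious.

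(ii) For $y\ge 0$, the integrand in (\ref{psi}) lies in the first quadrant, and its modulus is between $|p|/(|p|+t)$ and $\sqrt2|p|/(|p|+t)$. Also $|\arg \Psi |\le \pi /4$, since $\R \Phi \ge 0$. Thus $\Psi (|p|)/2\le \vt (p)\le 2\Psi (|p|)$, and (i) applies with $M=\Lambda^2$.

If $h$ is bounded, both integrals diverge. Otherwise let $\ell (u)$ and $\rho (u)$ be the lengths of the intervals $\{ a>0:L(a)<u\}$ and $\{ r>0:h(r)<u\}$. Then $\ell (u)=\sup_rr(u-h(r))_+$, whence $\frac u2\rho (\frac u2)\le \ell (u)\le u\rho (u)$. Since $\Psi (Mp)\ge 2\Psi (p)$ for large $p$, the integral $\int_0^\infty da/g(a)=\int_0^\infty \ell (\Psi (p))p^{-2}dp$ converges or diverges together with
$$
\int\limits_0^\infty \Psi (p)\rho (\Psi (p))\frac{dp}{p^2}=\int\limits_0^\infty dr\int\limits_{\Psi^{-1}(h(r))}^\infty \frac{\Psi (p)}{p^2}\,dp.
$$
As $\Psi$ increases and $\Psi (p)/\sqrt p$ decreases, the inner integral lies between $h(r)/\Psi^{-1}(h(r))$ and twice this quantity. $\qquad \blacksquare$

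\medskip
For the Caputo-Dzhrbashyan derivative, (\ref{test}) reads $\int^\infty h(r)^{1-2/\alpha}dr=\infty$. Thus the bound
$$
|w(t,x)|\le C\exp \left( |x|^{\frac2{2-\alpha}}\log^\gamma (2+|x|)\right) ,\qquad \gamma \ge 0,
$$
ensures uniqueness exactly when $\gamma \le \alpha /(2-\alpha )$. If the order is uniformly distributed on $[0,1]$, then $\Phi (p)=(p-1)/\log p$, and the test is $\int^\infty dr/[h(r)\log (2+h(r))]=\infty$.

The example $\Phi (p)=\log (1+p^\beta )$, $0<\beta <1$, from \cite{K} behaves differently. Here $\vt^2=(|\Phi |+\R \Phi )/2=\beta \log |p|+O(1)$, so part (i) applies and gives the test $\int^\infty \exp (-L(a)^2/\beta )\,da=\infty$. Let $h(r)=\sqrt{\gamma \log r}$ for large $r$. Then, for large $a$,
$$
\gamma \log (a/\log a)\le L(a)^2\le \gamma \log \left( a\sqrt{\log a}\right) +C.
$$
For the upper bound take $r=a\sqrt{\log a}$; for the lower one consider separately $r\ge a/\log a$ and $r<a/\log a$. Hence $\U_h$ is a uniqueness class if and only if $\gamma \le \beta$.

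\section{Classical and Nonnegative Solutions}

We now make an assumption that lies between $(*)$ and (K$_0$).
\begin{description}
\item[(K$_1$)] The kernel $k$ is locally integrable and nonincreasing, $k(0+)=\infty$, $k(\infty )=0$.
\end{description}
Then $\Phi (p)=\int_0^\infty (1-e^{-pt})\,\nu (dt)$ with the infinite L\'evy measure $\nu =-dk$, and $\Phi (p)=o(p)$ at infinity. Let $D(s)$ be the subordinator with Laplace exponent $\Phi$; see \cite{B}. It is strictly increasing, and its inverse $E(t)=\inf \{ s:D(s)>t\}$ is continuous, with $E(0)=0$ and $0<E(t)<\infty$ for $t>0$. We have $\{ D(s)<t\} \subset \{ E(t)>s\} \subset \{ D(s)\le t\}$, and therefore
\begin{equation}\label{LE}
\begin{gathered}
\int\limits_0^\infty e^{-pt}\PP [E(t)>s]\,dt=p^{-1}e^{-s\Phi (p)},\\
\int\limits_0^\infty e^{-pt}\PP [E(t)\in ds]\,dt=\K (p)e^{-s\Phi (p)}ds.
\end{gathered}
\end{equation}

Let $B$ be an independent Brownian motion in $\Rn$ with generator $\Delta$, started at 0, and put $X(t)=B(E(t))$. In probabilistic notation (see \cite{MS,C}), the subordination formula of \cite{K} is
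\begin{equation}\label{sol}
w(t,x)=\EE \,w_0(x+X(t)).
\end{equation}
With $\Psi =\sqrt \Phi$ as before, set
$$
J_T(r)=\sup_{p\ge 0}\,[r\Psi (p)-Tp],\qquad r\ge 0.
$$
This function is convex and nondecreasing, $J_T(0)=0$, and at infinity $J_T(r)/r\to \infty$, $J_T(r)=o(r^2)$. For $\Phi (p)=p^\alpha$ it equals $(1-\frac \alpha 2)(\frac \alpha{2T})^{\alpha /(2-\alpha )}r^{2/(2-\alpha )}$; compare \cite{K90,P1}.

\begin{teo}
Assume (K$_1$). Let $w_0$ be locally H\"older continuous, with $|w_0(x)|\le Ce^{J_T(|x|)}$, and let $0<t_1<T$.
\begin{description}
\item[(i)] The function (\ref{sol}) is a classical solution of (\ref{CP}) on $[0,t_1]$. For each $\tau \in (0,T-t_1)$ it satisfies $|w(t,x)|\le Ce^{J_\tau (|x|)}$ there.
\item[(ii)] It is the only solution on $[0,t_1]$ satisfying such a bound with some $\tau >0$.
\item[(iii)] If $w_0(x)=e^{J_T(|x|)}$, the expectation (\ref{sol}) is infinite for all $t>T$ and all $x$.
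\end{description}
\end{teo}

In particular, the solution constructed in Theorem 3 of \cite{K} is always classical, for all $t>0$. The proof rests on the next lemma, whose lower bound uses the standard exponential change of measure (compare \cite{JP}).

\begin{lem}
\begin{description}
\item[(i)] If $0<T'<T$ and $N\ge 0$, then $J_T(r+N)+N\log (1+r)\le J_{T'}(r)+C$.
\item[(ii)] If $0<t_1<T$, then $\EE \exp J_T(|X(t)|)$ is bounded on $[0,t_1]$.
\item[(iii)] If $t>T$, then $\PP [X_1(t)>r]\ge \frac14e^{-J_T(r)}$ for all large $r$.
\end{description}
\end{lem}

{\it Proof}. The Bernstein function $\Psi$ is unbounded and is $o(p)$. Hence $\Psi '(p)=\int te^{-pt}\nu_1(dt)$, where the L\'evy measure $\nu_1$ charges every interval $(0,\varepsilon )$. For $p\ge 1$ and any $\varepsilon >0$, this gives $\Psi '(p)\ge c_\varepsilon e^{-\varepsilon p/2}$ and $|\Psi ''(p)|\le \varepsilon \Psi '(p)+C_\varepsilon e^{-\varepsilon p}$. In particular, $\Psi ''/\Psi '\to 0$ at infinity; also $\Psi '\to 0$.

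(i) For large $r$, the supremum defining $J_T(r+N)$ is attained at the point $p\ge 1$ where $(r+N)\Psi '(p)=T$. Then $1+r\le Ce^{\varepsilon p}$, and the left-hand side in (i) is at most $r\Psi (p)-Tp+N\Psi (p)+N\varepsilon p+C$. For small $\varepsilon$ this does not exceed $r\Psi (p)-T'p+C$.

(ii) Let $\sigma_r$ be the first time that $B_1$ reaches $r$, and $S_r=D(\sigma_r)$. Then $\EE e^{-pS_r}=e^{-r\Psi (p)}$. By the reflection principle, $2\PP [X_1(t)>r]=\PP [\sigma_r<E(t)]$. Together with Chebyshev's inequality, this gives
\begin{equation}\label{tail}
\PP [S_r<t]\le 2\PP [X_1(t)>r]\le \PP [S_r\le t]\le e^{-J_t(r)}.
\end{equation}
The set $\{ |x|>r+1\}$ is covered by at most $C(1+r)^n$ half-spaces at distance $r$ from the origin. By rotation invariance, $\PP [|X(t)|>r+1]\le C(1+r)^ne^{-J_{t_1}(r)}$ for $t\le t_1$. So the expectation is at most $C+C\sum_{r=1}^\infty (1+r)^ne^{J_T(r+2)-J_{t_1}(r)}$, which is finite by (i).

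(iii) Fix $T_1\in (T,t)$, and define $p$ by $r\Psi '(p)=T_1$. Under the probability measure $e^{r\Psi (p)-pS_r}\PP$, the variable $S_r$ has mean $T_1$ and variance $T_1|\Psi ''(p)|/\Psi '(p)$, which tends to 0 as $r\to \infty$. For large $r$, the event $T<S_r<t$ thus has new probability at least $1/2$. Hence $\PP [S_r<t]\ge \frac12e^{pT-r\Psi (p)}\ge \frac12e^{-J_T(r)}$, and we apply (\ref{tail}). $\qquad \blacksquare$

\medskip
{\it Proof of Theorem 3}. (i) Since $J_T(r+r')\le J_\tau (r)+J_{T-\tau}(r')$, the bound on $w$ follows from Lemma 5(ii).

The function $U(s,x)=\EE \,w_0(x+B(s))$ is continuous for $s\ge 0$ and solves the heat equation for all $s>0$, because $J_T(r)=o(r^2)$. Fix $T'\in (t_1,T)$ and put $M(s)=\EE \exp J_{T'}(|B(s)|)$. This function is nondecreasing, and $\EE M(E(t_1))<\infty$ by Lemma 5(ii). For $x$ in a fixed ball and $1\le |l|\le 2$,
\begin{equation}\label{U}
|U(s,x)|\le CM(s),\qquad |\partial_x^lU(s,x)|\le C\left( s^{\gamma /2-1}+M(s)\right) ,
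\end{equation}
where $\gamma \in (0,1]$ is a local H\"older exponent of $w_0$. Indeed, $\partial^l$ multiplies the heat kernel at $\xi$ by a factor bounded by $Cs^{-|l|/2}(1+|\xi |^2/s)$. The first estimate, and the second for $s\ge 1$, follow from Lemma 5(i). For $s\le 1$ we subtract $w_0(x)$ under the integral and use $|w_0(x+\xi )-w_0(x)|\le C|\xi |^\gamma e^{|\xi |^2/8}$.

Next, $\PP [E(t)\le s]\le \PP [D(s)\ge t]\le 2\EE [1-e^{-D(s)/t}]\le 2s\Phi (1/t)$, whence
\begin{equation}\label{neg}
\EE \left[ E(t)^{\gamma /2-1}\right] \le C\Phi (1/t)^{1-\gamma /2}\le Ct^{\gamma /2-1},\qquad 0<t\le t_1.
\end{equation}
The paths of $E$ are continuous and monotone. By (\ref{U}), (\ref{neg}) and dominated convergence, $w=\EE \,U(E(t),x)$ is continuous for $0\le t\le t_1$, and the derivatives $\partial_x^lw=\EE \,\partial_x^lU(E(t),x)$ exist and are continuous for $0<t\le t_1$.

For every Borel function $g\ge 0$,
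\begin{equation}\label{id}
\int\limits_0^tk(t-t')\,\EE \int\limits_0^{E(t')}g(s)\,ds\,dt'=\int\limits_0^t\EE \,g(E(t'))\,dt'.
\end{equation}
Indeed, if $g$ is bounded and has bounded support, both sides are continuous in $t$, and by (\ref{LE}) both have the Laplace transform $p^{-1}\K (p)\int g(s)e^{-s\Phi (p)}ds$. The general case follows by monotone convergence. Apply (\ref{id}) to the positive and negative parts of $\partial_sU(s,x)=\Delta U(s,x)$. The right-hand sides are finite by (\ref{U}) and (\ref{neg}), and we get $k*(w-w_0)=\int_0^t\Delta w\,dt'$. This proves (i).

(ii) Let $h(r)=\max (1,J_\tau (r)/r)$, a nondecreasing function. For large real $a$ and $r=\tau /\Psi '(a)$, we have $h(r)=\Psi (a)-\tau a/r$, so that $L(\tau a/2)<\Psi (a)$. Thus $A_{\tau /2}$ contains a real half-line, and Theorem 1 applies.

(iii) Take $T_1\in (T,t)$. By Lemma 5(iii), the expectation is at least $\frac14\exp [J_T(r-|x|)-J_{T_1}(r)]$ for all large $r$. By Lemma 5(i), this tends to infinity with $r$. $\qquad \blacksquare$

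\medskip
Our last result shows that the restriction on time in Theorem 3 belongs to the equation itself.

\begin{teo}
Assume (K$_1$), and let $w$ be a nonnegative solution of (\ref{CP}) on $[0,T]$. Then, for every $x$, (\ref{sol}) holds for almost all $t\in (0,T)$. In particular, the problem (\ref{CP}) has at most one nonnegative solution.
\end{teo}

{\it Proof}. Fix $x$. Let $\tau_\rho$ be the exit time of $B$ from the ball $|\xi |<\rho$. The point $B(\tau_\rho )$ is uniformly distributed on the sphere and independent of $\tau_\rho$. A bar will denote the mean over the sphere of radius $\rho$ about $x$. For real $p\ge 1$, Dynkin's formula, applied to mollifications of $V(p,\cdot )$, and Lemma 3 give
$$
V(p,x)=\overline V(p)\,\EE e^{-\tau_\rho \Phi (p)}+\frac{\K (p)}p\,\EE \int\limits_0^{\tau_\rho}e^{-s\Phi (p)}w_0(x+B(s))\,ds+O\left( pe^{-Tp}\right) .
$$
Put $F_\rho (t)=\PP [D(\tau_\rho )\le t]$. Using (\ref{LE}), Proposition 1 and continuity in $t$, we find for $0\le t\le T$ that
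\begin{equation}\label{mean}
v(t,x)=(F_\rho *\overline w)(t)+\int\limits_0^t\EE \left[ w_0(x+X(t'));\ E(t')<\tau_\rho \right] dt'.
\end{equation}

We claim that, for each $\delta \in (0,T)$,
\begin{equation}\label{ratio}
\varepsilon_\rho =\sup_{0\le u\le T}\frac{F_\rho (u)}{F_\rho (u+\delta )}\longrightarrow 0,\qquad \rho \to \infty .
\end{equation}
Choose $\eta >0$ with $\nu ((\eta ,\delta ])>0$, and let $N_s$ count the jumps of $D$ up to time $s$ with sizes in $(\eta ,\delta ]$. By Mecke's formula for the Poisson process of jumps,
$$
\EE [N_s;\ D(s)\le u+\delta ]=s\int\limits_{(\eta ,\delta ]}\PP [D(s)+\xi \le u+\delta ]\,\nu (d\xi )\ge cs\,\PP [D(s)\le u].
$$
On the event on the left, $N_s\le 2T/\eta$. Hence $\PP [D(s)\le u]\le Cs^{-1}\PP [D(s)\le u+\delta ]$. Conditioning on $\tau_\rho$, we get for any $s_0>0$ and $s_1=2ns_0$
\begin{gather*}
F_\rho (u)\le Cs_0^{-1}F_\rho (u+\delta )+\PP [\tau_\rho \le s_0],\\
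F_\rho (u+\delta )\ge \PP [\tau_\rho \le s_1]\,\PP [D(s_1)\le \delta ].
\end{gather*}
The last factor is positive, since $\Phi (p)=o(p)$. For $\rho \ge 1$ we have the Gaussian bounds
$$
\PP [\tau_\rho \le s_0]\le 2ne^{-\rho^2/(4ns_0)},\qquad \PP [\tau_\rho \le s_1]\ge c(s_1)\rho^{-1}e^{-\rho^2/(8ns_0)}.
$$
Thus $\limsup \varepsilon_\rho \le C/s_0$ for every $s_0$, which proves (\ref{ratio}).

Let $0<t<T$ and $\delta =T-t$. Since $w\ge 0$, (\ref{ratio}) and (\ref{mean}) give
$$
(F_\rho *\overline w)(t)\le \varepsilon_\rho (F_\rho *\overline w)(T)\le \varepsilon_\rho v(T,x)\longrightarrow 0.
$$
By monotone convergence in (\ref{mean}), $v(t,x)=\int_0^t\EE \,w_0(x+X(t'))\,dt'$. This gives (\ref{sol}) for almost all $t$. Uniqueness follows from the continuity of $w$. $\qquad \blacksquare$

\medskip
By Theorems 3 and 4, the problem with $w_0(x)=e^{J_T(|x|)}$ has a nonnegative classical solution for $t<T$, and has no nonnegative solution on $[0,T']$ for any $T'>T$.

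\end{document}
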